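\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\cR{{\mathcal R}}
\def\eps{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Stein surfaces with an $\R$-action]{Globalization and classification of Stein surfaces with an $\R$-action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the universal globalization of every Stein surface with an $\R$-action is Hausdorff and Stein. Neither tautness of the surface nor properness of the action is assumed. We also classify all such actions which are not periodic and do not extend to $\C$-actions. It follows that $D/\Z$ is Stein for every bounded domain of holomorphy $D$ in $\C^2$ with a proper $\R$-action.
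\end{abstract}

\maketitle

\section{Introduction}

An action of $\R$ by biholomorphisms on a Stein manifold $X$ induces a local holomorphic action of $\C$. By a theorem of P. Heinzner and A. Iannuzzi (\cite{HeIa}), this local action has a universal globalization $X^*$. This is a possibly non-Hausdorff complex manifold with a holomorphic $\C$-action, in which $X$ sits as an $\R$-invariant domain. The question whether $X^*$ is Stein, or at least Hausdorff, is recorded as an open problem in \cite{IaTr} (see also \cite{HeIa}, \cite{CIT}, \cite{IST}).

The globalization is known to be Hausdorff when $X$ is taut (\cite{Ian}) or carries the Bergman metric (\cite{IST}). For a proper action on a hyperbolic Stein surface, C. Miebach and K. Oeljeklaus (\cite{MiOe}) showed that $X^*$ is a principal $\C$-bundle, provided that $X$ is taut, or that it carries the Bergman metric and $H^1(X,\R)=0$. Starting from this, A. Iannuzzi and S. Trapani (\cite{IaTr}, Thm.\,6.1) classified the taut Stein surfaces with a proper $\R$-action and proved that their globalizations are Stein. Our first result answers the question in dimension two with no additional hypothesis.

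\begin{thmA}
The universal globalization of a Stein surface with an $\R$-action is Hausdorff and Stein.
\end{thmA}

The restriction on the dimension is necessary, as one sees from a theorem of D. Zaffran (Rem.\,\ref{THREE}).

Call the action \emph{complete} if it is the restriction of a holomorphic $\C$-action on $X$, and \emph{periodic} if it factors through a circle. In the first case $X^*=X$, and in the second $X^*$ is Heinzner's complexification (\cite{Hei}). We do not describe these two classes further. All the other actions occur among the following Stein surfaces.

\medskip\noindent
{\bf Type NC.} {\it For a non compact Riemann surface $S$, the domains
$$\{(z,p)\in\C\times S : a(p)<\im z<-b(p)\},$$
where each of $a,b$ is subharmonic or identically $-\infty$, not both are identically $-\infty$, and $a+b<0$. The action is by translations in $z$.}

\medskip\noindent
{\bf Type C.} {\it For a compact Riemann surface $S=\tilde S/\Gamma$ of positive genus, with universal covering $\tilde S$, the quotients $(H\times\tilde S)/\Gamma$. Here $H\ne\C$ is a horizontal strip or half plane, and $\gamma\cdot(z,w)=(z+\Psi(\gamma),\gamma\cdot w)$ for a non trivial homomorphism $\Psi:\Gamma\to\R$. The action is by translations in $z$.}

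\medskip\noindent
{\bf Type L.} {\it Pseudoconvex Reinhardt domains in $\C^2$ with a linear action}
\begin{equation}\label{LIN}
t\cdot(x,y)=(e^{\theta_1t}x,\,e^{\theta_2t}y),\qquad \theta_1,\theta_2\in\C.
\end{equation}

\noindent
{\bf Type PD.} {\it The product $\Delta\times\C$, where $\Delta$ is the unit disk, with a Poincar\'e--Dulac action
\begin{equation}\label{PD}
t\cdot(p,u)=\big(e^{i\omega t}p,\ e^{in\omega t}(u+tp^n)\big),
\end{equation}
where $\omega\ne0$ is real and $n\ge1$ is an integer.}

\begin{thmB}
A Stein surface with an $\R$-action which is neither complete nor periodic is $\R$-equivariantly biholomorphic to a model of type {\rm NC}, {\rm C}, {\rm L} or {\rm PD}.
\end{thmB}

The types are not mutually exclusive. The models of \cite{IaTr} are the taut members of the first two families. As an application we remove the additional assumptions from the bundle theorem of \cite{MiOe}. We also show that $D/\Z$ is Stein for every bounded domain of holomorphy $D\subset\C^2$ with a proper $\R$-action, which was proved in \cite{MiOe} for simply connected $D$.

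In the earlier work the orbits are controlled by an invariant metric, or by continuity of the time at which they leave $X$. Neither is available here. We use only the plurisubharmonicity of this escape time, due to F. Forstneri\v c (\cite{For}). It yields an area estimate for the orbit relation which is uniform in time (Prop.\,\ref{AREA}).

Section 2 contains preliminaries and Section 3 the area estimate. In Section 4 we show that $X^*$ is Hausdorff. In Section 5 we prove that either the action generates a compact torus, or a dense open subset of $X^*$ is a principal $\C$-bundle. Theorems A and B are proved in Sections 6 and 7. Section 8 deals with proper actions.

\section{Preliminaries}

Let $X$ be a connected Stein surface with an $\R$-action by biholomorphisms. We write $\lambda\cdot x$ or $\varphi_\lambda(x)$ for the $\C$-action on $X^*=\C\cdot X$, and $V$ for its holomorphic vector field. The disk of center $c$ and radius $r$ is $\Delta_r(c)$, and $\Delta_r=\Delta_r(0)$, $\Delta_r^*=\Delta_r\setminus\{0\}$.

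A globalization is universal if and only if $X$ is orbit-connected in it, that is, all the sets $\{\lambda\in\C:\lambda\cdot x\in X\}$ are connected (\cite{CIT}). For $x\in X^*$ this set is therefore a strip $\{\alpha(x)<\im\lambda<-\beta(x)\}$. One has $\alpha+\beta<0$ and
\begin{equation}\label{AB}
\alpha(\lambda\cdot x)=\alpha(x)-\im\lambda,\quad \beta(\lambda\cdot x)=\beta(x)+\im\lambda,\quad X=\{\alpha<0,\ \beta<0\}.
\end{equation}
By \cite{For}, each of $\alpha,\beta$ is plurisubharmonic or identically $-\infty$. Both are identically $-\infty$ exactly when the action is complete, and then there is nothing to prove. Reversing time exchanges $\alpha$ with $\beta$ and preserves our list of models. Hence \emph{from now on we assume that $\alpha\not\equiv-\infty$.}

Let $\nu(x)$ be the Lelong number of $\alpha$ at $x$. It is finite and constant along orbits. At a fixed point $\alpha=\beta=-\infty$, so fixed points lie in every translate of $X$.

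\begin{lem}\label{EASY}
{\rm (i)} Every holomorphic map from a compact Riemann surface to $X^*$ is constant.

{\rm (ii)} If $\beta\equiv-\infty$, then $X^*$ is Hausdorff and Stein.
\end{lem}

\begin{proof}
In (i) the functions $\alpha$ and $\beta$ are constant on the image, which therefore lies in a translate of $X$. For (ii) we argue as in \cite{IaTr}, Prop.\,4.1. The sets $\{\alpha<k\}$, $k\ge0$, are translates of $X$ and exhaust $X^*$. Each is Runge in the next one, being a sublevel set of a plurisubharmonic function. Their union is Stein by \cite{Ste}.
\end{proof}

We need two classical facts of potential theory.

\begin{lem}\label{POT}
{\rm (i)} Let $b$ be subharmonic near $0\in\C$ with $b(0)>-\infty$, and let $\eta>0$. Let $D_n$ be connected sets on which $b\le b(0)-\eta$, with ${\rm dist}(0,D_n)\to0$. Then $\inf_{D_n}|p|>0$ for large $n$, and $\sup_{D_n}|p|/\inf_{D_n}|p|\to1$. In particular $0$ is not in the closure of a connected subset of $\{b\le b(0)-\eta\}$.

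{\rm (ii)} Let $f$ be holomorphic on $\Delta^*$ and let $a_1,a_2\not\equiv-\infty$ be subharmonic on $\Delta$. If $a_1=a_2+\im f$ on $\Delta^*$, then $f$ extends holomorphically to $\Delta$.
\end{lem}

\begin{proof}
(i) Near $0$, the function $b$ is the sum of a harmonic function and the logarithmic potential of a finite measure $\mu$ with no atom at $0$. For $|p|=r$ this gives
$$b(0)-b(p)\le o(1)+e(r),\qquad e(r):=\int\log^+\frac1{|1-r/|\xi||}\,d\mu(\xi).$$
By Fubini's theorem $\int_0^\infty e(r)\,dr/r<\infty$. So the small radii $r$ for which $\{|p|=r\}$ meets $\{b\le b(0)-\eta\}$ lie in a set of finite measure for $dr/r$. Since the sets $\{|p|:p\in D_n\}$ are intervals, the statement follows.

(ii) The integrals of $|a_j|$, hence of $|\im f|$, over $\{|p|=r\}$ with respect to the angle are $O(\log\frac1r)$. Taking Fourier coefficients, one sees that the Laurent coefficients of $f$ of negative index vanish.
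\end{proof}

A \emph{periodic orbit} is the $\C$-orbit of a non fixed point with non trivial stabilizer. By Lemma \ref{EASY} it is a copy of $\C^*$.

\begin{lem}\label{FIX}
Every fixed point is the limit of a periodic orbit at one of its two ends.
\end{lem}

\begin{proof}
Suppose that the linear part of $V$ at the fixed point is nilpotent. Given $\eps>0$, there are then coordinates $w$ centered at the point with $|V(w)|\le\eps|w|$ on a ball $\{|w|\le r_0\}$. For $r<r_0$ and $s=\eps^{-1}\log(r_0/r)$, the map $\varphi_{-is}$ sends $\{|w|\le r\}$ into this ball. By \eqref{AB},
$$\max_{|w|\le r}\alpha\le\max_{|w|\le r_0}\alpha+\eps^{-1}\log(r/r_0).$$
Thus the Lelong number is at least $1/\eps$ for every $\eps$, which is absurd.

Hence an eigenvalue of maximal modulus is non zero. By the Briot--Bouquet theorem there is a germ of smooth invariant curve tangent to a corresponding eigenvector. On this curve $V$ has a simple zero, so it is linearizable there. The punctured curve is thus an end of a periodic orbit.
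\end{proof}

\section{An area estimate}

A \emph{box} at a non fixed point $x\in X$ consists of a number $\delta>0$ and a holomorphic map $\sigma:\Delta\to X$ with $\sigma(0)=x$ such that

\smallskip
(B1) $(\zeta,p)\mapsto\zeta\cdot\sigma(p)$ is an open embedding of $\Delta_{3\delta}\times\Delta$ into $X$;

(B2) if a closed Jordan domain is mapped holomorphically into $X$ and its boundary is sent into $P:=\Delta_\delta\cdot\sigma(\Delta)$, then the whole domain is sent into $P$.

\smallskip\noindent
To obtain a box, embed $X$ in some $\C^N$ and take a flow box chart at $x$. Choose a Euclidean ball around $x$ whose intersection with $X$ lies in the chart, and take $P$ inside this ball. Then (B2) follows from the maximum principle, applied first in $\C^N$ and then to the coordinates $\zeta,p$. A box remains a box if we decrease $\delta$, or if we \emph{shrink} it, replacing $\sigma(p)$ by $\sigma(rp)$ with $r<1$.

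Consider two boxes $\sigma_1,\sigma_2$ with the same $\delta$. Put $a_j=\alpha\circ\sigma_j$ and $b_j=\beta\circ\sigma_j$. By \eqref{AB} and (B1), one has $a_j,b_j\le-3\delta$ and $a_j\not\equiv-\infty$. Define
$$\cR=\{(p,q,\lambda)\in\Delta\times\Delta\times\C:\lambda\cdot\sigma_1(p)=\sigma_2(q)\},\qquad \cR_c=\cR\cap\{|\lambda-c|<\delta\},$$
for $c\in\C$. We regard $p,q,\lambda$ as functions on $\cR$, where they satisfy
\begin{equation}\label{REL}
a_1(p)=a_2(q)+\im\lambda,\qquad b_2(q)=b_1(p)+\im\lambda.
\end{equation}
At this stage $\cR$ is not known to be closed.

\begin{lem}\label{SC}
The set $\cR_c$ is a smooth complex curve on which $p$ and $q$ are injective. Its connected components are biholomorphic to $\Delta$.
\end{lem}

\begin{proof}
Let $P_2=\Delta_\delta\cdot\sigma_2(\Delta)$. By (B1), $\cR_c$ is the graph of a holomorphic map over the open set $U=\{p\in\Delta:c\cdot\sigma_1(p)\in P_2\}$. Symmetrically, it is a graph in the variable $q$. Let $D\subset\Delta$ be a closed Jordan domain with $\partial D\subset U$. The maximum principle for $\alpha$ and $\beta$ gives $c\cdot\sigma_1(D)\subset X$, and then $D\subset U$ by (B2). So the components of $U$ are simply connected.
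\end{proof}

On a Riemann surface, $\int|d\chi|^2$ denotes the Dirichlet integral of a real function $\chi$, and $|d\lambda|^2$ denotes the pull-back of the area form $dA$ by a holomorphic function $\lambda$.

Let $W\subset\cR$ be open and let $\chi\ge0$ be smooth on $W$. Assume that $\lambda$ maps the support of $\chi$ properly to an open set $D\subset\C$. Discard the components of $W$ on which $\lambda$ is constant, and set
$$N(z)=\Big(\sum_{\lambda(w)=z}\chi(w)^2\Big)^{1/2},\qquad z\in D,$$
counting multiplicities. This function is continuous. Off a discrete set of critical values it is locally the Euclidean norm of a finite vector of smooth functions. Hence $N\in W^{1,2}_{\rm loc}(D)$, and by the Cauchy--Schwarz inequality
\begin{equation}\label{TRACE}
\int_D|dN|^2\le\int_W|d\chi|^2.
\end{equation}
Moreover $N^2dA$ is the direct image of $\chi^2|d\lambda|^2$.

We call a subharmonic function \emph{$\eps$-flat} on an open set if it is there the sum of a harmonic function of oscillation at most $\eps$ and a potential $\int\log|\cdot-\xi|\,d\mu(\xi)$, where $\mu\ge0$ has compact support and mass at most $\eps$.

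\begin{pro}\label{AREA}
There are absolute constants $\eps_0,C_0>0$ with the following property. Let $W$ be a union of components of $\cR_c$ such that $a_1$ and $a_2$ are $\eps_0\delta$-flat on $p(W)$ and $q(W)$ respectively. Let $\chi\ge0$ be a smooth function on $W$ whose support is proper over $\Delta_\delta(c)$. Then
$$\int_{W\cap\{|\lambda-c|<\delta/2\}}\chi^2|d\lambda|^2\le C_0\,\delta^2\int_W|d\chi|^2.$$
\end{pro}

\begin{proof}
The letter $C$ denotes various absolute constants. Let $F$ be univalent on $\Delta$ and $d=|F'(0)|$. By Koebe's distortion theorem $d/C\le|F'|\le Cd$ on $\Delta_{1/2}$. Thus $F(\Delta_{1/2})$ has area at most $Cd^2$, and for every $\xi\in\C$
\begin{equation}\label{KOEBE}
\int_{\Delta_{1/2}}\big|\nabla\log|F-\xi|\big|\,dA\le\frac Cd\int_{F(\Delta_{1/2})}\frac{dA(w)}{|w-\xi|}\le C.
\end{equation}
Let $\iota$ be a biholomorphism from $\Delta$ onto a component of $W$. By Lemma \ref{SC} we can apply \eqref{KOEBE} to $p\circ\iota$ and $q\circ\iota$. Together with the gradient estimate for bounded harmonic functions, this shows that the gradients of $a_1\circ p\circ\iota$ and $a_2\circ q\circ\iota$ have norm at most $C\eps_0\delta$ in $L^1(\Delta_{1/2})$. Put $z=(\lambda-c)/\delta$. By \eqref{REL} and the mean value inequality, $|(z\circ\iota)'(0)|\le C\eps_0$. As $\iota$ is arbitrary,
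$$(1-|s|^2)\,|(z\circ\iota)'(s)|\le C\eps_0\qquad(s\in\Delta).$$
Recall Hardy's inequality $\int_\Delta f^2(1-|s|^2)^{-2}dA\le\int_\Delta|df|^2$, valid for smooth $f$ with compact support. Applied on each component, it gives
\begin{equation}\label{HARDY}
\int_Wf^2|dz|^2\le C\eps_0^2\int_W|df|^2
\end{equation}
for every smooth $f$ with compact support in $W$.

Define $N$ on $\Delta$ as above, using $z$ in place of $\lambda$. Put $E=\int_W|d\chi|^2$ and $I_r=\int_{\Delta_r}N^2dA$. Note that $I_{1/2}<\infty$. Fix a cut-off function $\psi$ supported in $\Delta_{1/2}$ and equal to $1$ on $\Delta_{1/4}$. Then \eqref{HARDY} with $f=\chi\,\psi(z)$ yields
$$I_{1/4}\le C\eps_0^2\,(E+I_{1/2}).$$
On the other hand, the Poincar\'e inequality on $\Delta_{1/2}$ and \eqref{TRACE} give $I_{1/2}\le C(I_{1/4}+E)$. For $\eps_0$ small enough it follows that $I_{1/2}\le C_0E$.
\end{proof}

\section{The globalization is Hausdorff}

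\begin{theorem}\label{HAUS}
The manifold $X^*$ is Hausdorff.
\end{theorem}

\begin{proof}
Suppose that a sequence has two distinct limits. They do not lie in a common translate of $X$, so neither is fixed. Translate each of them into $X$ and take boxes $\sigma_1,\sigma_2$ at the resulting points. We obtain points $(p_n,q_n,\lambda_n)\in\cR$ converging to some $(0,0,c)\notin\cR$. After exchanging the boxes if necessary, $t:=\im c\ge0$. By \eqref{REL},
\begin{equation}\label{LOW}
b_1(p)<-t-2\delta,\qquad a_2(q)<-t-2\delta\qquad\text{on }\cR_c.
\end{equation}

Let $Q=\Delta\times\Delta\times\Delta_\delta(c)$, and let $(p,q,\lambda)\in Q\setminus\cR_c$ be in the closure of $\cR_c$. Since $X$ is Hausdorff, neither $\lambda\cdot\sigma_1(p)$ nor $(-\lambda)\cdot\sigma_2(q)$ belongs to $X$. As $\im\lambda>-\delta$, we have $\alpha<0$ at the first point and $\beta<0$ at the second. Therefore $\beta\ge0$ at the first point and $\alpha\ge0$ at the second, which gives
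\begin{equation}\label{HIGH}
b_1(p)>-t-\delta,\qquad a_2(q)>-t-\delta.
\end{equation}
By \eqref{LOW}, \eqref{HIGH} and the last assertion of Lemma \ref{POT}(i), such a point is not in the closure of a single component of $\cR_c$. Hence every component of $\cR_c$ is closed in $Q$.

Let $W_n$ be the component containing $(p_n,q_n,\lambda_n)$. Since \eqref{HIGH} holds at $(0,0,c)$, Lemma \ref{POT}(i) shows that the oscillations of $\log|p|$ and $\log|q|$ on $W_n$ tend to zero. In particular $p$ and $q$ tend to zero uniformly on $W_n$. So for large $n$ the map $\lambda:W_n\to\Delta_\delta(c)$ is proper, and therefore surjective.

Let $\mu_j$ be the Riesz measure of $a_j$, and choose $r<1$ with $\mu_j(\Delta_r^*)\le\eps_0\delta$. On $\Delta_r$ the function $a_j$ is the sum of the potential of $\mu_j|_{\Delta_r^*}$, a multiple of $\log|\cdot|$ and a harmonic function. Hence, for large $n$, the functions $a_1$ and $a_2$ are $\eps_0\delta$-flat on $p(W_n)$ and $q(W_n)$. Proposition \ref{AREA} with $W=W_n$ and $\chi\equiv1$ now says that $d\lambda$ vanishes on $W_n\cap\{|\lambda-c|<\delta/2\}$. This contradicts surjectivity.
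\end{proof}

In particular $\cR$ is a closed curve in $\Delta\times\Delta\times\C$ for every pair of boxes.

\section{Stable points}

A non fixed point of $X^*$ is \emph{stable} if it has open neighborhoods $U'\subset U$, with $U$ relatively compact in a coordinate chart, such that for all $\lambda\in\C$
\begin{equation}\label{STABLE}
\lambda\cdot U'\cap U'\ne\emptyset\quad\Longrightarrow\quad\lambda\cdot U'\subset U.
\end{equation}
By the Cauchy estimates one can then take $U$ arbitrarily small and $U'$ connected. The set $\Omega$ of stable points is open and $\C$-invariant. It contains every invariant open set on which $\C$ acts freely and properly. Put $Z=X^*\setminus\Omega$.

A periodic orbit is \emph{contracting} if its holonomy germ, for some period, has a multiplier of modulus less than one.

\begin{lem}\label{BASIN}
A contracting orbit $O$ has an invariant open neighborhood $B_O$ which is equivariantly biholomorphic to $\C^*\times\C$ with a flow \eqref{LIN}, where $\theta_2/\theta_1\notin\R$ and $O=\{y=0\}$. The action on $B_O\setminus O$ is free and proper, and its quotient is an elliptic curve.
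\end{lem}

\begin{proof}
Choose a generator $\tau$ of the stabilizer whose multiplier $\kappa$ satisfies $0<|\kappa|<1$. By Koenigs' theorem there is a germ of transversal $\sigma$ with $f(p)\cdot\sigma(p)=\sigma(\kappa p)$, where $f$ is holomorphic and $f(0)=\tau$. Replace $\sigma(p)$ by $e(p)\cdot\sigma(p)$, with $e(p)=\sum_{k\ge0}(f(\kappa^kp)-\tau)$. Then $\tau\cdot\sigma(p)=\sigma(\kappa p)$. This identity extends $\sigma$ to $\C$, and $(\zeta,p)\mapsto\zeta\cdot\sigma(p)$ is locally biholomorphic on $\C^2$. Let $B_O$ be its image.

Suppose that $\zeta\cdot\sigma(p)=\sigma(p')$. Applying $\varphi_{k\tau}$ and letting $k\to\infty$, we get first $\zeta=m\tau$ with $m\in\Z$, and then $p'=\kappa^mp$. So $B_O$ is the quotient of $\C^2$ by $(\zeta+\tau,p)\sim(\zeta,\kappa p)$. The required coordinates are $x=e^{\theta_1\zeta}$ and $y=pe^{\theta_2\zeta}$, with $\theta_1=2\pi i/\tau$ and $\theta_2=(\log\kappa)/\tau$. Finally $(B_O\setminus O)/\C=\C^*/\kappa^\Z$.
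\end{proof}

We shall use two theorems of E. Bishop (\cite{Bis}, see also \cite{Chi}). First, a sequence of closed complex curves with locally uniformly bounded areas has a subsequence which converges, as sets, to a closed curve, and as currents to this curve with positive multiplicities. Second, if a closed curve in the complement of an analytic set has locally finite area near that set, then its closure is an analytic curve.

\begin{pro}\label{UNSTABLE}
A non fixed point $x\in Z$ with $\nu(x)=0$ lies on a contracting orbit.
\end{pro}

\begin{proof}
We may assume that $x\in X$. Take a box $\sigma=\sigma_1=\sigma_2$ at $x$. The Riesz measure of $\alpha\circ\sigma$ has no atom at $0$. After shrinking the box, with $\delta$ fixed, the function $\alpha\circ\sigma$ is thus $\eps_0\delta$-flat on $\Delta$, and $U=\Delta_{2\delta}\cdot\sigma(\Delta)$ is relatively compact in a chart.

Since $x$ is not stable, there are neighborhoods $U_n'$ shrinking to $x$ and numbers $\lambda_n$ such that $\lambda_n\cdot U_n'$ meets $U_n'$ and is not contained in $U$. If $\Delta_r\subset p(\cR_{\lambda_n})$, then $\varphi_{\lambda_n}$ maps $\Delta_\delta\cdot\sigma(\Delta_r)$ into $U$. Therefore
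\begin{equation}\label{NODISK}
\text{no disk $\Delta_r$ is contained in $p(\cR_{\lambda_n})$ for infinitely many $n$.}
\end{equation}

Let $A_n$ be the part of $\cR-(0,0,\lambda_n)$ lying in $\Delta\times\Delta\times\Delta_{\delta/2}$. These closed curves contain points tending to the origin. Let $\chi_0:\Delta\to[0,1]$ be smooth with compact support, and put $\chi=\chi_0(p)\chi_0(q)$. Since $p$ and $q$ are injective on $\cR_{\lambda_n}$, Proposition \ref{AREA} gives
\begin{equation}\label{BOUND}
\int_{A_n}\chi^2|d\lambda|^2\le4C_0\delta^2\int_\Delta|d\chi_0|^2.
\end{equation}
Also $\int_{A_n}(|dp|^2+|dq|^2)\le2\pi$. So, after passing to a subsequence, $A_n$ converges to a curve $A$ through the origin, which also satisfies \eqref{BOUND}. There are functions $\chi_0$ with $\chi_0(0)=1$ and arbitrarily small Dirichlet integral. Hence $A$ does not contain the disk $\{p=q=0\}$, and one of $p,q$ is non constant on a branch of $A$ at the origin.

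Suppose that this holds for $p$. For small $r$, the circle $\{|p|=r\}$ is the image of a compact set of smooth points of $A$ near which $p|_A$ is non constant. By persistence of isolated intersections, $p(A_n)$ contains this circle for large $n$. By Lemma \ref{SC} the set $p(\cR_{\lambda_n})$ then contains $\Delta_r$, contrary to \eqref{NODISK}.

So it holds for $q$, and the same argument gives $\Delta_r\subset q(\cR_{\lambda_n})$ for some $r$ and all large $n$. Consider the univalent holonomy maps $g_n=p\circ q^{-1}:\Delta_r\to\Delta$ defined by $\cR_{\lambda_n}$. Every limit of the $g_n$ vanishes at $0$, and is constant by \eqref{NODISK} and Hurwitz's theorem. Thus $g_n(\Delta_{r/2})\subset\Delta_{r/4}$ for some $n$, and the iterates of $0$ under this $g_n$ converge to an attracting fixed point $p_*$. The orbit $O$ of $\sigma(p_*)$ is contracting, and the orbit of $x$ meets $B_O$. So $x\in B_O$. Since $B_O\setminus O\subset\Omega$, we conclude that $x\in O$.
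\end{proof}

\begin{cor}\label{COUNT}
For every box, $\sigma^{-1}(Z)$ is a closed, countable subset of $\Delta$. The set $Z$ has measure zero, and $\Omega\cap X$ and $\Omega$ are connected.
\end{cor}

\begin{proof}
The Riesz measure of $\alpha\circ\sigma$ has countably many atoms. The other points of $\sigma^{-1}(Z)$ are isolated in this set, by Proposition \ref{UNSTABLE} and Lemma \ref{BASIN}. The rest follows because the fixed points form a proper analytic subset of $X$, and $\Omega=\C\cdot(\Omega\cap X)$.
\end{proof}

Give $\Aut(X)$ the compact-open topology, and let $G$ be the closure in it of the image of $\R$. The next lemma is modeled on the classical proof that isometry groups act properly.

\begin{lem}\label{PROPAG}
Let $t_n\in\R$. If $\varphi_{t_n}$ converges uniformly near a point of $\Omega\cap X$ to a locally biholomorphic map into $X^*$, then $\varphi_{t_n}$ converges in $\Aut(X)$.
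\end{lem}

\begin{proof}
Let $E\subset\Omega\cap X$ be the open set of points near which such convergence holds, and let $F$ be the limit on $E$. Let $y\in\overline E\cap\Omega\cap X$. Choose $U'\subset U\subset\Omega\cap X$ at $y$ as in \eqref{STABLE}, with $U'$ connected, and pick $y'\in E\cap U'$. As $F$ is locally biholomorphic, $F(y')\in\varphi_{t_m}(U')$ for some $m$. Hence $\varphi_{t_n-t_m}(y')\in U'$ for large $n$, and so $\varphi_{t_n}(U')\subset\varphi_{t_m}(U)$. Vitali's theorem, and Hurwitz's theorem for the Jacobians, give $y\in E$. By connectedness $E=\Omega\cap X$. We have also seen that $F$ takes values in $\Omega\cap X$.

Embed $X$ as a closed submanifold of $\C^N$. In every box there are circles $\{|p|=r\}$ which avoid $\sigma^{-1}(Z)$. By the maximum principle $\varphi_{t_n}$ converges locally uniformly off the fixed point set, and then on all of $X$. The inverses $\varphi_{-t_n}$ converge to a locally biholomorphic map near each point of $F(E)$, so they too converge on $X$. The two limits are inverse to each other.
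\end{proof}

\begin{pro}\label{DICHO}
Either $G$ is a compact torus, or $\C$ acts freely on $\Omega$ and $\pi:\Omega\to S:=\Omega/\C$ is a holomorphic principal $\C$-bundle over a Riemann surface.
\end{pro}

\begin{proof}
Let $x\in\Omega\cap X$ and take $U'\subset U\Subset X$ at $x$ as in \eqref{STABLE}. Suppose that $x_n\to x$ and that $\lambda_n\cdot x_n$ converges to a point of $U'$. For large $n$ both $\varphi_{\lambda_n}$ and $\varphi_{-\lambda_n}$ map $U'$ into $U$. Hence a subsequence of $\varphi_{\lambda_n}$ converges near $x$ to a locally biholomorphic map.

Let $U''\Subset U'$ be an open neighborhood of $x$. By this observation and Lemma \ref{PROPAG}, the set $\{\varphi_t:t\in\R,\ t\cdot x\in U''\}$ has compact closure in $\Aut(X)$. This closure is a neighborhood of the identity in $G$. A locally compact group of biholomorphisms of a connected manifold is a Lie group (\cite{BoMo}). Since $G$ has a dense one-parameter subgroup, either it is a compact torus or $\R\to G$ is an isomorphism of Lie groups. Assume the latter.

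Let $x_n\to x$ and $\lambda_n\cdot x_n\to x$. Choose $y\in U'$ with $\alpha(y)>-\infty$. For large $n$ one has $(\pm\lambda_n)\cdot y\in X$, so $|\im\lambda_n|<-\alpha(y)$. Thus every subsequence has a further subsequence along which $\varphi_{\re\lambda_n}$ converges near $x$ to a locally biholomorphic map. By Lemma \ref{PROPAG}, $\re\lambda_n$ converges along it. Therefore $(\lambda_n)$ is bounded. In particular the stabilizer of $x$ is bounded, hence trivial, and then $\lambda_n\to0$.

In view of (B1), it follows that for a sufficiently shrunk box at $x$ the map $(\zeta,p)\mapsto\zeta\cdot\sigma(p)$ embeds all of $\C\times\Delta$ into $\Omega$. These maps are local trivializations. It remains to show that $S$ is Hausdorff. As in \cite{MiOe}, Sect.\,4, we do so by proving that a transition function would have a pole.

Take two such boxes, and suppose that the orbits of $\sigma_1(0)$ and $\sigma_2(0)$ are distinct and cannot be separated. Since $\cR$ is closed in $\Delta\times\Delta\times\C$, its closure in $\Delta\times\Delta\times\P^1$ contains $(0,0,\infty)$. Now $p$ and $q$ are injective on the whole of $\cR$. By \eqref{TRACE}, the function $N$ associated with $\chi=\chi_0(p)\chi_0(q)$ has finite Dirichlet integral on $\C$. The Cauchy--Schwarz inequality along rays gives $\int_0^{2\pi}N(re^{is})^2ds=O(\log r)$ as $r\to\infty$. Hence
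$$\int_\cR\frac{\chi^2|d\lambda|^2}{(1+|\lambda|^2)^2}<\infty.$$
So $\cR$ has locally finite area in $\Delta\times\Delta\times\P^1$, and its closure is an analytic curve. Parametrize a branch through $(0,0,\infty)$ by a disk. On this disk $p$ and $q$ are non constant and $\lambda$ has a pole. This contradicts \eqref{REL} and Lemma \ref{POT}(ii).
\end{proof}

\section{The globalization is Stein}

\begin{pro}\label{TORUS}
If $G$ is a compact torus, then $X^*$ is Stein, and either the action is periodic or $X$ is of type {\rm L}.
\end{pro}

\begin{proof}
The $G$-orbits are isotropic for the K\"ahler form of an invariant strictly plurisubharmonic function. As $G$ acts effectively, $\dim G\le2$.

If $G$ is a circle, then by \cite{Hei} the surface $X$ is an orbit-convex domain in a Stein $\C^*$-manifold $\C^*\cdot X$. Being orbit-connected, this globalization is $X^*$.

Let $\dim G=2$. By \cite{BBD}, a Stein surface with an effective action of a 2-torus is a Reinhardt domain in $\C^2$, with the standard action up to an automorphism of the torus. So $X$ is of type L, with $\theta_1,\theta_2$ imaginary. Recall that a Reinhardt domain is pseudoconvex if and only if its logarithmic image is convex and it is complete in each coordinate which vanishes somewhere on it. These properties imply that $X$ is orbit-connected in $\C\cdot X\subset\C^2$. They pass to $\C\cdot X$, whose logarithmic image is the sum of that of $X$ and a line. Thus $X^*=\C\cdot X$ is Stein.
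\end{proof}

The next statement is essentially contained in \cite{IaTr}, Sects.\,4 and 5. There, Steinness over a compact base is deduced from a theorem of Ueda. We give a direct argument.

\begin{pro}\label{BUNDLE}
If $X^*$ is a principal $\C$-bundle over a Riemann surface $S$, then $X^*$ is Stein and $X$ is of type {\rm NC} or {\rm C}. All models of these two types are Stein.
\end{pro}

\begin{proof}
If $S$ is non compact, then $X^*=\C\times S$. By \eqref{AB}, $X$ is of type NC with $a=\alpha(0,\cdot)$ and $b=\beta(0,\cdot)$.

Let $S=\tilde S/\Gamma$ be compact. The natural map $H^1(S,\R)\to H^1(S,\mathcal O)$ is bijective, so $X^*=(\C\times\tilde S)/\Gamma$ for a homomorphism $\Psi:\Gamma\to\R$. It is non trivial by Lemma \ref{EASY}(i). The functions $\alpha+\im z$ and $\beta-\im z$ descend to $S$, hence are constant. Thus $X$ is of type C.

For any non trivial $\Psi$, Hodge theory provides a non constant real harmonic function $h$ on $\tilde S$ with $h\circ\gamma=h+\Psi(\gamma)$. Then $\rho=|z-h|^2$ is an exhaustion of $(\C\times\tilde S)/\Gamma$, and
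$$i\partial\bar\partial\rho=i(dz-\partial h)\wedge\overline{(dz-\partial h)}+i\,\partial h\wedge\bar\partial h.$$
The last term is a semipositive form on $S$ with finitely many zeros. Add to $\rho$ a small multiple of a smooth function on $S$ which is strictly subharmonic near these zeros. The result is a strictly plurisubharmonic exhaustion, so the bundle is Stein.

Finally, each model is cut out in a Stein manifold by plurisubharmonic inequalities, so it is Stein by \cite{DoGr}.
\end{proof}

There remains the \emph{exceptional case}, in which $G$ is non compact and $Z\ne\emptyset$. We assume it in the next two lemmata. An orbit in a closed invariant set $Z'$ is called \emph{isolated} if $\sigma^{-1}(Z')=\{0\}$ for some box at one of its points.

\begin{lem}\label{PICARD}
The set $Z$ contains an isolated orbit, and $S$ is $\C$, $\C^*$ or an elliptic curve. The function $\alpha$ is pluriharmonic on $\Omega$, except possibly along one orbit with $\nu>0$. Such an orbit can occur only if $S=\C$.
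\end{lem}

\begin{proof}
Periodic orbits lie in $Z$, so by Lemma \ref{FIX} the set $Z$ contains a non fixed point. A non empty closed countable subset of $\Delta$ has an isolated point. Hence there is a box with $\sigma^{-1}(Z)=\{0\}$. The map $\pi\circ\sigma:\Delta^*\to S$ is locally biholomorphic.

\smallskip\noindent
{\it Claim.} No set $\pi\circ\sigma(\Delta_r^*)$ is contained in a hyperbolic domain of $S$.

\smallskip\noindent
Suppose the contrary. By the Picard theorem for Riemann surfaces (\cite{Roy}), the map extends holomorphically to $0$ after adding at most one point to that domain. In suitable local coordinates it is $p\mapsto p^k$. Put $\epsilon=e^{2\pi i/k}$. Then $\sigma(\epsilon p)=f(p)\cdot\sigma(p)$, with $f$ holomorphic on a punctured disk. By \eqref{AB} and Lemma \ref{POT}(ii), $f$ extends to $0$. Freeness of the action on $\Omega$ gives $\sum_{j=1}^kf(\epsilon^jp)=0$, so $f(0)=0$. Now (B1) forces $k=1$. For small $r$, the local biholomorphism $(\zeta,p)\mapsto\zeta\cdot\sigma(p)$ is therefore injective on $\C\times\Delta_r^*$, hence on $\C\times\Delta_r$. Thus $\sigma(0)$ is stable, a contradiction which proves the claim.

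\smallskip
So $S$ is not hyperbolic. It is not $\P^1$, since the bundle would then be trivial, against Lemma \ref{EASY}(i). The claim also shows that every point of $S$ has infinitely many preimages in $\Delta_{1/2}^*$, with at most one exception if $S=\C$ and none otherwise. By \eqref{AB}, the current $i\partial\bar\partial\alpha$ on $\Omega$ is the pull-back of a positive measure on $S$. The pull-back of this measure to $\Delta^*_{1/2}$ has finite mass, because $\alpha\circ\sigma$ is subharmonic on $\Delta$. So the measure is zero or is concentrated at the exceptional point.
\end{proof}

For $e=(e_1,e_2)\in\Z^2$ and $s\in\C^*$ we write $s^e=(s^{e_1},s^{e_2})$.

\begin{lem}\label{TORIC}
Suppose that there is a contracting orbit. Then $\Omega=(\C^*)^2$, with a flow \eqref{LIN} such that $\theta_2/\theta_1\notin\R$. On $\Omega$ one has
\begin{equation}\label{ALPHA}
\alpha=m_1\log|x|+m_2\log|y|+{\rm const},
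\end{equation}
where $m_1,m_2\in\R$ are defined by $m_1\theta_1+m_2\theta_2=i$. For every contracting orbit $O$, the coordinates of $B_O=\Omega\cup O$ are Laurent monomials in $x,y$, up to constant factors. There is thus a primitive vector $e_O\in\Z^2$ such that $s^{e_O}$ tends to a point of $O$ as $s\to0$. The vectors of two distinct contracting orbits are linearly independent.
\end{lem}

\begin{proof}
For every contracting orbit $O$, the elliptic curve $(B_O\setminus O)/\C$ is open in $S$. So it equals $S$, and $B_O\setminus O=\Omega$. Use one such orbit to define $x,y$. The function $\alpha-m_1\log|x|-m_2\log|y|$ descends to a subharmonic function on $S$, which gives \eqref{ALPHA}.

The coordinates of any $B_O$ are eigenfunctions of the flow on $\Omega$. Since the numbers $j\theta_1+k\theta_2$, with $j,k\in\Z$, are distinct, Laurent expansion shows that eigenfunctions are multiples of monomials. If $e_O=e_{O'}$, then $O=O'$ by uniqueness of limits. If $e_O=-e_{O'}$, then $s\mapsto s^{e_O}$ extends to a non constant map $\P^1\to X^*$, against Lemma \ref{EASY}(i).
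\end{proof}

\begin{proof}[Proof of Theorem A]
By Theorem \ref{HAUS}, Lemma \ref{EASY}(ii) and Propositions \ref{DICHO}, \ref{TORUS} and \ref{BUNDLE}, it is enough to treat the exceptional case with $\beta\not\equiv-\infty$. The sum $\alpha+\beta$ descends to a negative subharmonic function on $S$. By Lemma \ref{PICARD} it is constant on $\Omega$, hence on $X^*$, as $Z$ has measure zero. So $\alpha$ is pluriharmonic on $X^*$. In particular there are no fixed points, and by Proposition \ref{UNSTABLE} the set $Z$ consists of contracting orbits.

Since $\alpha$ is finite and continuous, \eqref{ALPHA} shows that every $e_O$ is orthogonal to $(m_1,m_2)\ne0$. By Lemma \ref{TORIC}, $Z$ is a single orbit $O$. Therefore $X^*=B_O\cong\C^*\times\C$ is Stein.
\end{proof}

\begin{rem}\label{THREE}
Let $M\in SL_2(\Z)$ have spectral radius $\varrho>1$. Let $\Z$ act on $\C\times(\C^*)^2$ by $z\mapsto z+1$ on the first factor and by the monomial map of $M$ on the second. Denote the quotient by $E$, and put $E_m=\{|\im z|<m/4\pi\}\subset E$. Zaffran (\cite{Zaf}) proved that $E_m$ is Stein if and only if $m\log\varrho\le2\pi^2$. For the action by translations in $z$, the universal globalization of every $E_m$ is $E$. The manifold $E$ is not Stein, for otherwise all the $E_m$ would be. So Theorem A does not extend to dimension three.
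\end{rem}

\section{The exceptional models}

Here we determine $X$ in the exceptional case, using the fact that $X^*$ is Stein. Let $Y\subset\Omega$ be the largest open set on which $\alpha$ is pluriharmonic, and put $Z'=X^*\setminus Y$. By Lemma \ref{PICARD}, $Z'$ is the union of $Z$ and at most one orbit. So its trace on each box is closed and countable, and it contains an isolated orbit. By Proposition \ref{UNSTABLE}, every non trivial orbit in $Z'$ is contracting or has $\nu>0$.

The Riemann surface $Y/\C$ is covered by $\C$. Hence the universal covering of $Y$ is $\C^2$, with coordinates $(\zeta,w)$ such that $V=\partial/\partial\zeta$. After adding to $\zeta$ an entire function of $w$, we have $\alpha=-\im\zeta$. Deck transformations commute with the flow and preserve $\alpha$. Therefore
$$Y=\C^2/\Lambda,$$
where $\Lambda\subset\R\times\C$ is a group of translations which projects isomorphically onto a discrete subgroup of the $w$-plane.

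\begin{lem}\label{EMBED}
Consider a $\C$-action on $\C^2$ which fixes $0$ and has an element whose iterates converge to $0$ locally uniformly. Then every equivariant, locally biholomorphic map $\Phi:\C^2\setminus\{0\}\to X^*$ extends to an open embedding of $\C^2$.
\end{lem}

\begin{proof}
Since $X^*$ is Stein, $\Phi$ extends to $0$ by Hartogs' theorem. Its Jacobian cannot have an isolated zero, so $\Phi$ is injective near $0$. Any two points can be moved simultaneously into this neighborhood, so $\Phi$ is injective by equivariance.
\end{proof}

In the next proof Koebe's theorem is used as in T. Nishino's study of families of curves isomorphic to $\C$.

\begin{lem}\label{CHART}
Let $O$ be an isolated orbit of $Z'$ with Lelong number $\nu>0$. Then $\Lambda$ contains an element $\ell=(2\pi\nu,w_0)$, and there is an integer $n\ge0$ with the following property. Put
$$\omega=1/\nu,\qquad p=e^{i\omega\zeta},\qquad v=\zeta-2\pi\nu\,w/w_0,\qquad u=p^nv,$$
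and identify $\C^2/\Z\ell$ with $\C^*\times\C$ by means of $(p,u)$. Then the covering $\C^2/\Z\ell\to Y$ extends to a locally biholomorphic map $\Phi:\C^2\to X^*$, equivariant for the flow \eqref{PD}. It sends the only non trivial orbit in $\{p=0\}$ onto $O$. If $n>0$, then $\Phi$ is injective and $\Lambda=\Z\ell$.
\end{lem}

\begin{proof}
Near a point of $O$ choose coordinates $(s,p)$, ranging in a bidisk centered at the origin, such that $Z'=\{p=0\}$. The function $\alpha-\nu\log|p|$ is pluriharmonic. After multiplying $p$ by a unit and shrinking the bidisk, we have $\alpha=\nu\log|p|$. After a rotation of $p$, the multivalued lift of $\{p\ne0\}$ to $\C^2$ satisfies $\zeta=-i\nu\log p$. Its monodromy is an element $\ell=(2\pi\nu,w_0)$ of $\Lambda$, and $w_0\ne0$ because $\ell\neq0$.

Thus $v$ is single valued on $\{p\ne0\}$, and $(p,v)$ lifts the inclusion of this set in $Y$ to $\C^2/\Z\ell$. In particular $s\mapsto v(s,p)$ is univalent for each $p\ne0$. Write
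$$v=A(p)+B(p)\,\xi,\qquad A(p)=v(0,p),\quad B(p)=\partial_sv(0,p)\ne0.$$
By Koebe's growth theorem $\xi$ is bounded near the origin, so it extends holomorphically across $\{p=0\}$. As $\xi(0,p)=0$ and $\partial_s\xi(0,p)=1$, the pair $(\xi,p)$ is a coordinate system at the origin. From $V(v)=1$ and $V(p)=i\omega p$ we obtain
$$V(\xi)=\frac{1-i\omega pA'}{B}-i\omega\,\frac{pB'}{B}\,\xi.$$
The left hand side is holomorphic, so both coefficients on the right are holomorphic at $p=0$. The second one gives $B=p^{-n}B_0$, with $n\in\Z$ and $B_0$ a unit. The first one gives $1-i\omega pA'=O(|p|^{-n})$. The Laurent series of $1-i\omega pA'$ has constant term $1$, so $n\ge0$, and then $A=O(|p|^{-n})$.

It follows that $u=p^nA+B_0\xi$ is holomorphic and that $(p,u)$ are coordinates at our point of $O$. In other words, the covering extends as a local biholomorphism near a non fixed point $(0,u_0)$ of the flow \eqref{PD}. By equivariance it extends along the orbit of this point. This orbit is $\{p=0\}$ if $n=0$, and $\{p=0,\,u\ne0\}$ if $n>0$. In the latter case Lemma \ref{EMBED} applies, since the iterates of the time $i$ map converge to $0$.
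\end{proof}

\begin{pro}\label{EXC}
In the exceptional case one of the following holds.

{\rm (i)} $X^*=\C^2$ with a flow \eqref{PD}, and $X$ is of type {\rm PD}.

{\rm (ii)} $X^*$ is $\C^*\times\C$ or $\C^2$, with a flow \eqref{LIN} such that $\theta_2/\theta_1\notin\R$. The function $\alpha$ is given by \eqref{ALPHA}, and $X$ is of type {\rm L}.
\end{pro}

\begin{proof}
We first show that $Z'$ has at most two isolated orbits, and that these lie, together with $Y$, in an invariant open set $U$ of the form claimed for $X^*$.

Suppose that $\Lambda$ has rank at most one. Then $S$ is not compact, so there are no contracting orbits, and Lemma \ref{CHART} applies to every isolated orbit. Write $\ell=k\ell_0$, where $\ell_0$ generates $\Lambda$ and $k\ge1$. If $n>0$, then $k=1$. If $n=0$, the local biholomorphism $\Phi$ is invariant under $\ell_0$, which acts by $(p,v)\mapsto(e^{2\pi i/k}p,v)$. Again $k=1$. So $\Phi$ is injective off $\{p=0\}$, hence injective.

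Moreover $\ell$ is the generator of $\Lambda$ with positive first coordinate. Hence $\ell$, $p$ and $v$ do not depend on the isolated orbit. If two orbits had exponents $n<n'$, their maps would satisfy $\Phi(p,u)=\Phi'(p,p^{n'-n}u)$, and $\Phi$ would be constant on $\{p=0\}$. Equal exponents give the same orbit. So there is exactly one isolated orbit, and we put $U=\Phi(\C^2)$.

Suppose now that $\Lambda$ has rank two. Then $S$ is elliptic and $Y=\Omega$. We claim that every isolated orbit $O$ is contracting. We may assume that $\nu>0$ on $O$, and then $n=0$ in Lemma \ref{CHART}. Choose $(t,w_1)\in\Lambda$ with $w_1/w_0\notin\R$. It acts by $(p,v)\mapsto(e^{i\omega t}p,v+\tau)$, where $\tau=t-2\pi\nu w_1/w_0\notin\R$. Hence
$$\tau\cdot\Phi(p,v)=\Phi(e^{i\omega(\tau-t)}p,v).$$
Since $|e^{i\omega(\tau-t)}|\ne1$, the claim follows. So Lemma \ref{TORIC} applies.

If there is only one isolated orbit $O$, put $U=B_O$. Let $O,O'$ be two distinct ones. The monomial map $(s,s')\mapsto s^{e_O}(s')^{e_{O'}}$ extends to a locally biholomorphic map from $\C^2\setminus\{0\}$ onto $B_O\cup B_{O'}$. It is equivariant for a diagonal linear flow whose exponents are independent over $\R$. By Lemma \ref{EMBED} it extends to an open embedding of $\C^2$, whose image we call $U$.

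There cannot be three isolated orbits. Indeed, if $e$ lies in the open cone spanned by $e_O$ and $e_{O'}$, then $s^e$ tends to the fixed point of $U$ as $s\to0$. So none of three vectors $e_O,e_{O'},e_{O''}$ could lie in the cone spanned by the other two, and they would positively span $\R^2$. The exponents in the Laurent series of a holomorphic function on $X^*$ pair non negatively with all three vectors. Every such function would be constant, which is absurd.

Next we show that $U=X^*$. An isolated orbit has $\nu>0$, or it lies in the fixed point set of some $\varphi_\tau\ne{\rm id}$. In both cases its preimage under any box $\sigma$ is closed and discrete in $\Delta$. The closed countable set $\sigma^{-1}(Z')$ is the closure of its isolated points. It follows that $Z'$ consists only of the isolated orbits and of fixed points. By Lemma \ref{FIX} there are finitely many fixed points. So the Stein open set $U$ has finite complement in the surface $X^*$, and $U=X^*$ by Hartogs' theorem.

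It remains to identify $X$. As in the proof of Theorem A, either $\beta\equiv-\infty$, or $\alpha+\beta$ is constant and $\alpha$ is pluriharmonic. In rank one we have $n\ge1$, for otherwise the action on $X^*$ would be free and proper, and $Z$ would be empty. Since $\alpha=\nu\log|p|$, we get $\beta\equiv-\infty$ and $X=\Delta\times\C$. In rank two, \eqref{ALPHA} shows that $\alpha$ and $\beta$ are invariant under rotations of the coordinates. Hence $X$ is a Reinhardt domain.
\end{proof}

\begin{proof}[Proof of Theorem B]
If $G$ is compact, apply Proposition \ref{TORUS}. Otherwise $\Omega$ is a principal $\C$-bundle by Proposition \ref{DICHO}. Then Proposition \ref{BUNDLE} applies if $Z=\emptyset$, and Proposition \ref{EXC} applies if $Z\ne\emptyset$.
\end{proof}

\section{Proper actions and bounded domains}

For proper actions the classification takes the following form.

\begin{cor}\label{PROPER}
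Up to equivariant biholomorphism, the Stein surfaces with a proper, non complete $\R$-action are the models of type {\rm NC}, those of type {\rm C}, and the domains
$$\{(x,y)\in\C^*\times\C:|y|<|x|^k\},\qquad k\in\R,$$
with an action \eqref{LIN} such that $\re\theta_1\ne0$, $\re\theta_2=k\re\theta_1$ and $\theta_2/\theta_1\notin\R$.
\end{cor}

\begin{proof}
The listed actions are proper and not complete. Conversely, for a proper action $G$ is non compact and $\R$ acts freely. If $Z=\emptyset$, apply Proposition \ref{BUNDLE}. Otherwise Proposition \ref{EXC} gives $X^*=\C^*\times\C$, as there are no fixed points. Freeness on $\{y=0\}$ gives $\re\theta_1\ne0$. So $m_2\ne0$ in \eqref{ALPHA}, and $m_2>0$ by plurisubharmonicity. Then $\beta\equiv-\infty$, and after rescaling $y$ the domain $X=\{\alpha<0\}$ has the stated form, with $k=-m_1/m_2$.
\end{proof}

\begin{cor}
Let $X$ be a Stein surface with a proper $\R$-action.

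{\rm (i)} If every holomorphic map $\C\to X$ is constant, in particular if $X$ is Kobayashi hyperbolic, then $X$ is of type {\rm NC} or {\rm C}. Thus $X^*$ is a principal $\C$-bundle.

{\rm (ii)} If bounded holomorphic functions separate the points of $X$, in particular if $X$ is a bounded domain of holomorphy in $\C^2$, then $X$ is of type {\rm NC} and $X/\Z$ is Stein.
\end{cor}

\begin{proof}
(i) The action is not complete, and the last domains in Corollary \ref{PROPER} contain the curve $\C^*\times\{0\}$.

(ii) By Liouville's theorem (i) applies. In a model of type C, for fixed $z\in H$ the map $w\mapsto[z,w]$ is non constant and factors through $\tilde S/{\rm Ker}\,\Psi$. This is an abelian covering of a compact Riemann surface, so its bounded harmonic functions are constant (\cite{LySu}). This excludes type C. For a model of type NC one has
$$X/\Z=\Big\{(u,p)\in\C^*\times S:a(p)<-\tfrac1{2\pi}\log|u|<-b(p)\Big\}.$$
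This domain is pseudoconvex in the Stein manifold $\C^*\times S$, hence Stein by \cite{DoGr}.
\end{proof}

\end{document}
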